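# Exact Creep Barrier of a Vortex Array Pinned by Twin Boundaries

Claude

*Autonomous unpublished manuscript*

We study the activated motion of a finite density of flux lines across random parallel twin planes, in a lattice model whose local dynamics allows all multi-vortex processes. We prove that the low-temperature barrier is the kink energy times the shortest hopping range at which the vortices outnumber the trapped levels. The barrier does not grow with sample width, even in samples containing the rare breaks that were predicted to give a super-Arrhenius law. For a constant density of states it is found in closed form at every vortex density. For a general density of states, its small-current amplitude follows from a variational rule and need not be set by the density of states at the chemical potential. A gap above the chemical potential raises the creep exponent from 1/2 to at least 1.

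## 1. Introduction

Twin boundaries in copper-oxide superconductors attract flux lines. When the field and the current $J$ both lie in a single family of parallel twins, the Lorentz force pushes the lines from one plane to the next. At low temperature each step requires a kink, and transport is effectively one-dimensional.

Marchetti and Vinokur [1] analyzed this geometry using the boson analogy of Nelson and Vinokur [2]. They found a variable-range hopping barrier $\mathcal U_{VRH}=E_k(J_0/J)^{1/2}$, where $E_k$ is the kink energy and $J_0$ a current scale. They then argued that rare regions without suitable levels, or breaks, take over in wide samples. For a sample $W$ twin spacings wide, their flux $v$ behaves as

$$-\ln v\sim\begin{cases}(\mathcal U_{VRH}/T)\sqrt{\ln W},& \ln W\ll(\mathcal U_{VRH}/T)^2,\\[2pt] (\mathcal U_{VRH}/T)^2,&\ln W\gg(\mathcal U_{VRH}/T)^2 .\end{cases}\tag{1.1}$$

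These estimates follow one vortex through a frozen background of the others.

Most later progress concerns electrons. Nattermann, Giamarchi and Le Doussal [3] obtained the exponent 1/2 from typical instantons in a pinned chain. The closest work to ours is by Fogler and Kelley [4], followed numerically in [5]. They showed that breaks lose their importance in a strong field $F$, and obtained the hopping length $\sqrt{2/gF}$. They used rate equations for point particles and a constant density of states $g$ unbounded in both directions, so the concentration does not enter. The role of dead ends in strong-field hopping goes back to Nguyen and Shklovskii [6]. Collective creep of a three-dimensional flux lattice through weak planes is a different regime, treated in [7].

In this paper we derive the barrier from the stochastic dynamics of the lines, without assuming that they move by independent hops. The result is

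$$\mathcal U=K_h\,\ell_*,\qquad \ell_*=\min\{\ell:\ \nu_c(\ell,f)<\nu\}.\tag{1.2}$$

Here $K_h$ is the kink energy, reduced by any tilt of the field, $f$ is the force, and $\nu$ is the vortex density. The quantity $\nu_c$ is the density of levels from which no infinite sequence of downhill hops of range at most $\ell$ exists.

Neither line of Eq. (1.1) survives at fixed positive density in this model. The hopping length of Ref. [4] is recovered as one limit of Eq. (1.2). The dependence on density, the small-current rule for a general $g$, and the proof for interacting lines are, to our knowledge, new.

Our results concern the Arrhenius limit specified in Section 2, for one channel of vortices in the nonlinear regime. We do not treat $J\to0$ at fixed temperature, or the linear response of thin samples.

Section 2 defines the model and Section 3 analyzes the trapped levels. Section 4 proves Eq. (1.2). Section 5 gives the current-voltage characteristic for constant $g$, and Section 6 shows how rare fluctuations act when $g$ varies. The barriers are collected in Table 1.

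## 2. Vortex Energy and Lattice Model

The channel is a ring of $W$ cells, each one twin spacing wide. The thickness $L$ along the field is divided into $M=L/a$ layers, with free surfaces.

Cell $y$ has levels $\epsilon_{y,1}<\epsilon_{y,2}<\dots$, which are energies per unit length. As in Refs. [1,4] they are Poisson distributed, independently in each cell, with intensity $g(\epsilon)$. We assume that $g$ is bounded, vanishes for $\epsilon<0$, and equals a constant $g_\infty>0$ for $\epsilon\ge\bar\epsilon$. The last condition says that a twin can always accept another line, with $g_\infty$ of the order of the inverse on-site repulsion.

A cell holding $n$ lines has the convex energy $E_y(n)=\sum_{k\le n}\epsilon_{y,k}$. There is no conduction band, so a line cannot leave a break by a half loop. This is the case most favorable to Eq. (1.1).

We describe $N=\lfloor\nu W\rfloor$ lines by an integer height $\phi(y,z)$ on the bond between cells $y$ and $y+1$. The occupations are $n(y,z)=\phi(y-1,z)-\phi(y,z)\ge0$, and $\phi(y+W,z)=\phi(y,z)-N$. Raising $\phi$ by one on the bonds $i,\dots,j-1$ moves a line from cell $i$ to cell $j$. The energy is

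$$H=\sum_{y}\sum_{z=1}^{M-1}\big(K|\nabla_z\phi|-h\nabla_z\phi\big)+a\sum_{z=1}^M F_f\big(\phi(\cdot,z)\big),\qquad F_f(\Phi)=\sum_y\big[E_y(n(y))-f\Phi(y)\big].\tag{2.1}$$

Here $K=E_k$, the force $f>0$ is proportional to $J$, and $h$ is proportional to the field component normal to the twins. We take $|h|<K$ and write $K_h=K-|h|$. For constant $g$, the notation of Ref. [1] gives $gf=J/J_0$.

Each height attempts the moves $+1$ and $-1$ at unit rate. A move is accepted with probability $\min(1,e^{-\beta\Delta H})$, where $\beta=1/T$. The flux $v$, which is proportional to the voltage, denotes either the lower or the upper limit of $\phi(y,z)/t$ as $t\to\infty$.

Convexity has two consequences. First, for any two profiles,

$$F_f(\max(\Phi,\Phi'))+F_f(\min(\Phi,\Phi'))\le F_f(\Phi)+F_f(\Phi').\tag{2.2}$$

Second, raising the neighbors of a site makes its upward move more likely and its downward move less likely. Configurations driven by the same noise therefore stay ordered, which is the no-passing rule [8]. Order is also preserved if upward moves of the lower configuration are suppressed by a ceiling, or downward moves of the upper one by a floor.

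We hold $f,\nu,g,K,h$ fixed and take

$$T\to0,\qquad W\to\infty,\qquad a(\ln W)^4\to0,\qquad T\ln M\to0 .\tag{2.3}$$

The third condition is a continuum limit along the field. One may take $L$ fixed, $\ln W=T^{-p}$ and $a=T^{4p+1}$ for any $p>0$, so both regimes of Eq. (1.1) are covered. Below, $c$ and $C$ denote positive constants independent of $T$, $W$, $a$ and $L$.

## 3. Trapped Levels

Consider an infinite row of cells, and give a level $\epsilon$ in cell $y$ the tilted energy $\epsilon-fy$. A *hop* leads from it to any level of lower tilted energy in the cells $y,\dots,y+\ell$. Levels reached by successive hops are its *descendants*. A level is *trapped* if it has finitely many descendants. A set of occupied levels is *stable* if it is closed under hops.

Let $\nu_c(\ell,f)$ be the mean number of trapped levels per cell. It is nonincreasing in $\ell$ and $f$, and $\nu_c(0,f)=\infty$.

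*The leading chain*

We use the construction of Fogler and Kelley [4]. From a level in cell $y$, step to the level of highest tilted energy that lies below it in the cells $y+1,\dots,y+\ell$. Repeat, and stop if there is no such level.

Any descendant to the right of the chain's $n$th cell has tilted energy no higher than the chain's $(n+1)$th level. To see this by induction, take the first hop on its route that passes the $n$th cell. That hop lands within $\ell$ cells and below the $n$th level, so it is a candidate for the next step. Hence a level is trapped exactly when its chain stops.

Now scan the tilted energy downward, which always explores fresh Poisson points. The scanned energy, measured at the chain's current cell, is a Markov process. It decreases at unit speed and jumps from $\epsilon$ to $\epsilon+fk$ at rate $g(\epsilon+fk)$, for $k=1,\dots,\ell$. The trapping probability $q(\epsilon)$ therefore satisfies

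$$q'(\epsilon)=\sum_{k=1}^{\ell}g(\epsilon+fk)\big[q(\epsilon+fk)-q(\epsilon)\big],\qquad q(-f\ell)=1,\qquad \nu_c=\int_0^\infty g\,q\,d\epsilon.\tag{3.1}$$

At high energy the mean drift is $s_\infty-1$, where $s_\infty=g_\infty f\ell(\ell+1)/2$. At bounded energy, the probability that the chain stops at once is bounded away from zero. If $s_\infty\le1$ the process keeps returning to bounded energies, so $q=1$ and $\nu_c=\infty$.

If $s_\infty>1$, the energies $e_n$ of the successive levels obey

$$\mathbb E\big[e^{-\lambda e_{n+1}}\,\big|\,e_n\big]\le\kappa\,e^{-\lambda e_n}\tag{3.2}$$

for some small $\lambda>0$ and some $\kappa<1$, where a stopped chain contributes zero.

To prove this, let $t$ be exponential with rate $g_\infty\ell$ and let $k$ be uniform on $1,\dots,\ell$. For $e_n\ge\bar\epsilon+t_0$, the increment is $fk-t$ when $t\le t_0$, and at least $-t-\bar\epsilon$ otherwise. For large $t_0$ this lower bound has positive mean and an exponential tail, which gives Eq. (3.2) for small $\lambda$. For $e_n<\bar\epsilon+t_0$ the chain stops with probability at least some $p_0>0$. The required factor is then at most $(1-p_0)e^{\lambda(\bar\epsilon+t_0)}$, which is below one for small $\lambda$.

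A chain at energy $e_n$ stops with probability at most $Ce^{-g_\infty e_n}$. Taking $\lambda\le g_\infty$ and iterating Eq. (3.2) from $e_0=\epsilon$ gives

$$\mathbb P(\text{exactly }n\text{ steps})\le Ce^{-\lambda\epsilon}\kappa^n,\qquad \mathbb P(\text{step }n\text{ occurs},\ e_n\le cn)\le e^{-\lambda\epsilon}\kappa^{n/2}.\tag{3.3}$$

The trapped levels of a cell are those below a threshold $\epsilon^*$ that depends only on the cells to its right. Since $\mathbb P(\epsilon^*>\epsilon)=q(\epsilon)\le Ce^{-\lambda\epsilon}$, their number has a finite exponential moment.

*Stable states of a window*

Set $D=\lceil\ln W\rceil$ and $R=D^4$. A *window* consists of $R$ consecutive cells, labeled $1,\dots,R$. Stability in a window refers to hops inside it. Let $\mathcal N(y)$ be the number of lines in its first $y$ cells. With probability at least $1-e^{-cD^2}$, the following statements hold.

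**(a)** If $\nu>\nu_c$, every stable state with at most $\nu R+2$ lines has $\mathcal N(y)\le\nu y-cR$ for $R/4\le y\le3R/4$.

**(b)** If $\nu<\nu_c$, some stable state with at most $\nu R-2$ lines has $\mathcal N(y)\ge\nu y+cR$ for $R/4\le y\le 3R/4$.

**(c)** In a state with at most $\nu R+2$ lines, moving one line changes $F_f$ by at most $G=CR$.

Statement (c) follows from the Poisson bound that the first $\nu R+3$ levels of each cell lie below $CR$. For the other two, embed the window in an infinite row.

For (a), call a level *short* if its chain makes fewer than $r=D^2$ steps. Sum Eq. (3.3) over $n\ge r$ and over all levels in the window. Except with probability $CR\kappa^{r/2}$, every level that is not short has an infinite chain with $e_n>cn$ for all $n\ge r$.

Suppose such a level in a cell $y\le3R/4$ were occupied. Stability would fill its chain for $R/8\ell\le n\le R/4\ell$, together with all lower levels in those cells. By Poisson concentration this requires at least $cR^2$ lines, which is too many. Thus only short levels are occupied up to $3R/4$.

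The number of short levels in a cell is at most the number of trapped ones, and it depends on only $r\ell+1$ cells. Split the cells into $r\ell+1$ residue classes and apply the Chernoff bound in each. For fixed $\nu'\in(\nu_c,\nu)$, this gives $\mathcal N(y)\le\nu'y$ throughout the stated range, except with probability $e^{-cR/r}$. This proves (a).

For (b), mark the levels of energy at most $r_0$ whose descendants all lie within $r_0$ cells. Their density increases to $\nu_c$ as $r_0\to\infty$. Fix $r_0$ so that this density exceeds some $\nu'>\nu$. The marks have a finite range of dependence. So, with the required probability, the first $y$ cells contain at least $\nu'y$ marks for every $R/4\le y\le R$. Also, no $r_0+1$ consecutive cells contain more than $D^2$ levels below $r_0(1+f)$.

Let $O_k$ consist of the marked levels in cells $1,\dots,k$ and their descendants. It is stable. Choose the largest $k$ with $|O_k|\le\nu R-2$. Then $k<R-r_0$ and $|O_k|\ge\nu R-2-D^2$. In the stated range, $\mathcal N(y)\ge\nu'y$ if $y\le k$, and $\mathcal N(y)\ge\nu R-2-2D^2$ if $y>k$. This proves (b).

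Since $We^{-cD^2}\to0$, these statements hold in all $W$ windows of the ring with probability tending to one. We fix such a sample.

## 4. Vortex Dynamics at Low Temperatures

**Theorem.** Fix an integer $\ell\ge1$ and $0<\delta<f$, and let $L\ge K/\delta$. In the limit (2.3), with probability tending to one over the disorder:

1. If $\nu>\nu_c(\ell,f-\delta)$, then $v\ge\exp[-(K_h\ell+o(1))/T]$.
2. If $\nu<\nu_c(\ell-1,f+\delta)$, then $v\le\exp[-(K_h\ell-o(1))/T]$.

When both hypotheses hold, $-T\ln v\to K_h\ell$, which is Eq. (1.2). Taking $\delta$ to be a small fraction of $f$ requires $Lf\gg K$. This is the nonlinear regime $J\gg J_L$ of Ref. [1].

*Preliminary estimates*

Equation (2.3) implies that $M$ and $R$ are $e^{o(\beta)}$ and that $aG\to0$. For a column of integers $\psi(z)\ge0$, define the weight

$$\omega(\psi)=\exp\Big(-\beta K_h\sum_z|\nabla_z\psi|-\beta\delta a\sum_z\psi\Big).$$

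This weight factorizes over the level sets $\{\psi\ge k\}$. A nonempty level set either fills the thickness or has a kink, so the total weight $w$ of one level set satisfies

$$w\le e^{-\beta\delta L}+2\big[(1+e^{-\beta K_h})^{M}-1\big]\le e^{-\beta K_h+o(\beta)}.$$

It follows that

$$\sum_{\max\psi\ge k}\omega(\psi)\le\frac{w^k}{1-w},\qquad (1-w)^{-R}\to1.\tag{4.1}$$

We will freeze the two end bonds of a window and impose a floor or a ceiling. The window dynamics is then reversible. Starting from a state $\gamma$, the probability of reaching a set $\mathcal B$ within time $\tau$ is at most

$$2RM\tau\sum_{\phi\in\mathcal B}e^{-\beta[H(\phi)-H(\gamma)]}.\tag{4.2}$$

To obtain this, confine the chain to the complement of $\mathcal B$. Count the accepted attempts to enter $\mathcal B$ in the stationary state, and divide by the stationary probability of $\gamma$.

Next, start the ring from a $z$-independent profile $\Psi$. Let $X_-$ and $X_+$ be the minimum and maximum of $\phi-\Psi$ at time $\tau$. By no passing and invariance under $\phi\to\phi+1$, the displacement over many periods lies between sums of independent copies of $X_-$ and of $X_+$. Hence

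$$\mathbb EX_-/\tau\le v\le\mathbb EX_+/\tau.\tag{4.3}$$

Both $|X_\pm|$ are bounded by the number of attempts, which is Poisson with mean $2WM\tau$. For $\tau=e^{O(\beta)}$, the Cauchy–Schwarz inequality shows that an event of probability $We^{-c\beta D}$ contributes $o(1)$ to $\mathbb EX_\pm$. We call such events *negligible*.

Finally, let $\bar\phi(y)=-\lfloor Ny/W\rfloor$ be the uniform profile. We write $1_I$ for the indicator of an interval $I$ of bonds.

*Lower bound on the flux*

Here "downhill" and "stable" refer to the force $f-\delta$. Freeze the ends of a window at $\bar\phi$. Call a profile $\Phi$ *backward stable* if it minimizes $F_{f-\delta}$ among profiles $\Phi'\le\Phi$. At the true force it then satisfies

$$F_f(\Phi')\ge F_f(\Phi)+\delta\sum_y(\Phi-\Phi').\tag{4.4}$$

The lowest profile, with all lines in the first cell, is backward stable. Starting from it, repeatedly raise a shortest downhill interval $I$, as long as one of length at most $\ell$ exists.

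Each such step preserves backward stability. Indeed, for $\Phi'\le\Phi+1_I$, Eq. (2.2) and the backward stability of $\Phi$ give $F_{f-\delta}(\Phi')\ge F_{f-\delta}(\Phi+1_S)$, where $S=\{\Phi'>\Phi\}\subset I$. If $S\ne I$, its components are shorter than $I$, so none is downhill. Their energy changes add, and therefore $F_{f-\delta}(\Phi+1_S)\ge F_{f-\delta}(\Phi)>F_{f-\delta}(\Phi+1_I)$.

The procedure ends at a profile $\Lambda$ that is both stable and backward stable. By (a), $\Lambda\ge\bar\phi+cR$ on the middle half of the window.

We realize each step by elementary moves. Raise $I$ one layer at a time, starting from the surface where a kink costs $K_h$. Within each layer, proceed from left to right. The whole path has at most $CMR^2$ moves.

Consider one move $\gamma\to\gamma'$ in the $j$th layer raised, and put $\Delta_I=F_f(\Phi+1_I)-F_f(\Phi)$. Each bond of $I$ carries at most one kink, so

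$$\max(H(\gamma),H(\gamma'))\le LF_f(\Phi)+a(j-1)\Delta_I+aG+K_h\ell .$$

Any configuration below $\gamma'$ lies below $\Phi+1_I$ in the first $j$ layers, and below $\Phi$ in the rest. Apply Eq. (4.4) in each layer and then sum over columns using Eq. (4.1). On each bond of $I$, the set of layers at height $\Phi+1$ adds a factor of at most $2(1+e^{-\beta K_h})^M\le3$. Thus

$$Z(\gamma')\equiv\sum_{\phi\le\gamma'}e^{-\beta H(\phi)}\le3^\ell(1-w)^{-R}\,e^{-\beta[LF_f(\Phi)+aj\Delta_I]}.$$

In a finite reversible chain, the mean commute time between two states is the total weight times their effective resistance [9]. That resistance is at most the resistance of a direct link. Under the ceiling $\gamma'$, the mean time from $\gamma$ to $\gamma'$ is therefore at most

$$Z(\gamma')\,e^{\beta\max(H(\gamma),H(\gamma'))}\le e^{\beta K_h\ell+o(\beta)}.\tag{4.5}$$

By no passing, these bounds add along the path. So under the ceiling $\Lambda$, the window reaches $\Lambda$ from any state in mean time at most $e^{\beta K_h\ell+o(\beta)}$.

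Fix $\eta>0$ and put $\tau=De^{\beta(K_h\ell+2\eta)}$. Markov's inequality, applied in $D$ successive periods, shows that $\Lambda$ is reached before $\tau$ except with probability $e^{-\eta\beta D}$. Equations (4.1), (4.2) and (4.4) show that, once there, the window stays above $\Lambda-D$ for a time $\tau$ except with probability $e^{-c\beta D}$. Failure of either statement in any window is negligible.

Now let $\Psi$ be the pointwise maximum of the profiles $\Lambda$ of all windows. It is nonincreasing in $y$, and $\Psi\ge\bar\phi+cR$. Start the ring from $\Psi$.

First compare the ring with window processes started at their $\Lambda$. As long as $\phi\ge\bar\phi$, the frozen ends lie below $\phi$, and no passing gives

$$\phi\ge\Psi-D\ge\bar\phi+cR-D .$$

Heights move in unit steps and $R\gg D$, so this inequality persists until time $\tau$.

We may therefore also compare the ring with window processes whose ends and ceilings are shifted up by $D+1$, started from their lowest states. At time $\tau$ these lie above $\Lambda+1$. Hence $X_-\ge1$ outside a negligible event, and Eq. (4.3) gives $v\ge1/(2\tau)$. Since $\eta$ is arbitrary, part 1 follows.

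*Upper bound on the flux*

Apply (b) with range $\ell-1$ and force $f+\delta$. Each window has a stable profile $V$ that equals $\bar\phi$ at its left end and is at least $\bar\phi$ at its right end. On the middle half, $V\le\bar\phi-cR$.

Put $\Delta_I=F_f(V+1_I)-F_f(V)$. Then $\Delta_I\ge\delta|I|$ for $|I|<\ell$, and $\Delta_I\ge-G$ for every $I$. For a profile $V+\psi$ with $\psi\ge0$, convexity of $E_y$ gives

$$F_f(V+\psi)-F_f(V)\ge\sum_{k\ge1}\ \sum_{I}\Delta_I,\tag{4.6}$$

where $I$ runs over the connected components of $\{\psi\ge k\}$. This holds because a cell that gains or loses $m$ lines is an endpoint of exactly $m$ of these components, and convexity bounds its energy change below by $m$ times that for one line.

Run the window from $V$, with floor $V$ and frozen ends. Stop when $\psi=\phi-V$ first reaches $\ell$ somewhere, or first becomes positive on $\ell$ consecutive bonds of one layer.

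In the stopped configuration at most one component in Eq. (4.6), among all layers, has length $\ell$ or more. Its Boltzmann weight relative to $V$ is therefore at most

$$e^{\beta a(G+\delta R)}\prod_y\omega(\psi(y,\cdot)).$$

Either one column reaches height $\ell$, or $\ell$ consecutive columns are nonzero. By Eq. (4.1), the total weight of these configurations is at most $e^{o(\beta)}w^\ell$. With $\tau=e^{\beta(K_h\ell-\eta)}$, Eq. (4.2) shows that stopping occurs before $\tau$ with probability at most $e^{-\eta\beta/2}$.

At stopping, $\phi\le V+\ell$. Reset the configuration, the floor and the ends to $V+\ell$, and continue in the same way. The stages are independent and identically distributed. The probability of $D$ resets before time $\tau$ is thus at most $e^{-\eta\beta D/2}$. Outside a negligible event, every window stays below $V+D\ell$.

Let $\Psi$ be the pointwise minimum of the profiles $V$, so that $\Psi\le\bar\phi-cR$. Start the ring from $\Psi$. As long as $\phi\le\bar\phi$, no passing gives

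$$\phi\le\Psi+D\ell\le\bar\phi-cR+D\ell.$$

As before, this persists until time $\tau$. Equation (4.3) then yields $v\le(D\ell+1)/\tau$, which proves part 2. ∎

## 5. Current-Voltage Characteristics

Take $g$ constant for $\epsilon\ge0$, as in Ref. [1], and put $s=gf\ell(\ell+1)/2$. For $s\le1$ we have $\nu_c=\infty$.

For $s>1$, the process of Section 3 has no downward jumps and is translation invariant above zero. Its probability of descending a given distance is therefore exponential in that distance, and $q(\epsilon)=q_0e^{-\theta\epsilon}$ for $\epsilon\ge0$. By Eq. (3.1), $\theta$ is the positive root of

$$\theta=g\sum_{k=1}^\ell\big(1-e^{-\theta fk}\big).\tag{5.1}$$

On $[-f\ell,0]$, Eq. (3.1) becomes a linear differential equation with integrating factor $P(\epsilon)=\exp[g\sum_k(\epsilon+fk)_+]$, where $x_+=\max(x,0)$. Integrating it and using $\nu_c=gq_0/\theta$ gives

$$\nu_c(\ell,f)=\frac g\theta\left[1+g\int_{-f\ell}^0P(\epsilon)\sum_{k=1}^{\ell}\big(1-e^{-\theta(\epsilon+fk)_+}\big)\,d\epsilon\right]^{-1}.\tag{5.2}$$

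This expression is continuous in $f$ and diverges as $s\downarrow1$. The two parts of the theorem therefore match for small enough $\delta$, unless $\nu$ is exactly one of the values $\nu_c(\ell,f)$. Equations (1.2), (5.1) and (5.2) give the barrier at every other current and density.

*Small currents*

Let $J/J_0=gf\to0$ with $s$ fixed, and put $\vartheta=\theta f\ell$. The sums become integrals. Equation (5.1) becomes $2s\,m(\vartheta)=1$, where

$$m(\vartheta)=\int_0^1(1-u)e^{-\vartheta u}\,du=\frac{\vartheta-1+e^{-\vartheta}}{\vartheta^2}.\tag{5.3}$$

The barrier is then given parametrically, for $0<\vartheta<\infty$, by

$$\mathcal U\simeq K_h\sqrt{\frac{2sJ_0}{J}},\qquad \nu\sqrt{\frac{J_0}J}=\frac{\sqrt{2s}}{\vartheta e^{s}-2s\int_0^1(1-e^{-\vartheta u})\,e^{su^2}du}.\tag{5.4}$$

The last expression is analytic and nonincreasing in $s$, and it runs from infinity to zero. It therefore determines $s$ uniquely.

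The only parameter is $\xi=\nu\sqrt{J_0/J}$, the number of vortices per hopping length. Expanding near $s=1$, where $\vartheta\simeq3(s-1)$, and at large $s$, where $\vartheta\simeq2s$, we find

$$\frac{\mathcal U}{K_h\sqrt{J_0/J}}\simeq\begin{cases}\sqrt2+\dfrac1{3\xi},&\xi\gg1,\\[6pt] \sqrt{2\ln(1/\xi)},&\xi\ll1.\end{cases}\tag{5.5}$$

The leading term $\sqrt2$ corresponds to the hopping length of Ref. [4]. The dilute limit has the form of the first line of Eq. (1.1), with the sample width replaced by the distance between vortices. A break holds only as many lines as it has trapped levels. Once these are filled, the remaining lines pass.

*Tilted field*

At given $f$, tilt leaves $\ell_*$ unchanged and multiplies the barrier by exactly $1-|h|/K$. The linear reduction estimated in Ref. [1] thus holds at every density. It arises because the superkink enters from the surface favored by the tilt.

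## 6. Rare Fluctuations

For constant $g$ and fixed $\nu$, rare regions drop out as $J\to0$. This is no longer true when $g$ varies with energy.

Let $g$ be continuous and positive on $[0,\infty)$, and define the chemical potential by $\nu=\int_0^\mu g\,d\epsilon$. The function $m$ decreases strictly from infinity to zero on the real line. For each $b>0$ we can therefore define

$$b^2g(\epsilon)\,m\big(\vartheta_b(\epsilon)\big)=1,\qquad \Omega_b(\epsilon)=\int_0^\epsilon\vartheta_b(\epsilon')\,d\epsilon'.\tag{6.1}$$

We show that, as $f\to0$ with $Lf\to\infty$ after the limit (2.3),

$$\mathcal U\simeq \frac{K_hb_*}{\sqrt f},\qquad b_*=\inf\Big\{b>\sqrt{2/g_\infty}:\ \text{all global minima of }\Omega_b\text{ lie below }\mu\Big\}.\tag{6.2}$$

Let $\ell\sqrt f\to b$ and put $x=f\ell$. If $b^2g_\infty<2$, then $\nu_c=\infty$, so assume $b^2g_\infty>2$. The probability density $u=-q'$ of the threshold $\epsilon^*$ satisfies, by Eq. (3.1),

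$$u(\epsilon)=\sum_{k=1}^\ell g(\epsilon+fk)\int_\epsilon^{\epsilon+fk}u(\epsilon')\,d\epsilon'.\tag{6.3}$$

Above $\bar\epsilon$ we have $u\propto e^{-\theta\epsilon}$, as in Section 5, with $\theta x\to\vartheta_b(\bar\epsilon)>0$. Below $\bar\epsilon$ we compare $u$ with

$$u_\pm(\epsilon)=\exp\Big[\frac1x\int_\epsilon^{\bar\epsilon}(\vartheta_b\pm\eta)\,d\epsilon'\Big].$$

Inserting $u_\pm$ on the right of Eq. (6.3) returns $u_\pm$ times a factor. This factor tends uniformly on $[0,\bar\epsilon]$ to $b^2g\,m(\vartheta_b\pm\eta)$. It is below one for the upper sign and above one for the lower sign.

On $[\bar\epsilon,\bar\epsilon+x]$ we have $C^{-1}u_-<u/u(\bar\epsilon)<Cu_+$. The kernel of Eq. (6.3) is positive and involves only higher energies. Hence neither inequality can fail for a first time as $\epsilon$ decreases to zero. Letting $\eta\to0$, we obtain

$$x\ln\big[u(\epsilon)/u(\bar\epsilon)\big]\to\Omega_b(\bar\epsilon)-\Omega_b(\epsilon)\quad\text{uniformly on }[0,\bar\epsilon].$$

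For negative $\epsilon$, Eq. (6.3) gives $u(\epsilon)\le C\ell\int_\epsilon^xu$. Since $\ell x$ is bounded, Gronwall's inequality bounds the mass of $u$ on $[-x,0]$ by a constant times its mass on $[0,x]$.

By Laplace's method, $\epsilon^*$ concentrates on the global minima of $\Omega_b$. Moreover $\nu_c=\mathbb E\int_0^{\epsilon^*}g\,d\epsilon$. So $\nu_c<\nu$ for small $f$ if these minima lie below $\mu$, and $\nu_c>\nu$ if they lie above it.

Because $\vartheta_b$ increases strictly with $b$, the minima move downward as $b$ grows. A minimum can sit exactly at $\mu$ only for the single value $b^2=2/g(\mu)$. The theorem, with $\delta/f$ arbitrarily small, now gives Eq. (6.2).

If $g$ is nondecreasing, $\Omega_b$ is convex and $b_*=\sqrt{2/g(\mu)}$. This is the local formula that Ref. [4] would suggest. In general it fails. If $g$ is nonincreasing, for example, then $b_*=\sqrt{2/g_\infty}$ at every density, however large $g(\mu)$ may be.

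More generally, the minimum may jump from an energy $\epsilon_2$ to a lower energy $\epsilon_1$. At the jump,

$$\int_{\epsilon_1}^{\epsilon_2}\vartheta_{b_*}(\epsilon)\,d\epsilon=0,\tag{6.4}$$

and the amplitude $b_*$ is the same for all $\mu$ between $\epsilon_1$ and $\epsilon_2$. This equal-area rule can be interpreted as coexistence of dilute stretches with jams behind rare bottlenecks, as in disordered exclusion processes [10]. The derivation does not use that interpretation.

Finally, suppose that $g$ vanishes on an interval $(\epsilon_1,\epsilon_1+\Delta)$ above the chemical potential, so that $\int_0^{\epsilon_1}g\,d\epsilon>\nu$. Each step of a chain raises its energy by less than $f\ell$. For $f\ell\le\Delta$, a chain that starts below the gap cannot cross it, so it stays at bounded energy and eventually stops. Every level below the gap is then trapped, and $\nu_c>\nu$. Part 2 of the theorem gives

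$$\mathcal U\ge K_h\,\Delta/(f+\delta).\tag{6.5}$$

Thus the creep exponent is exactly 1/2 when $g$ is continuous and positive. It is at least 1 when there is an incompressible state at some higher density. In the latter case the barrier grows at least as $1/J$, but the temperature dependence remains of Arrhenius form, in contrast to the second line of Eq. (1.1).

## References

1. M. C. Marchetti and V. M. Vinokur, *Twin-Boundary Pinning of Superconducting Vortex Arrays*, arXiv:cond-mat/9407078; see also Phys. Rev. Lett. **72**, 3409 (1994).
2. D. R. Nelson and V. M. Vinokur, Phys. Rev. B **48**, 13060 (1993).
3. T. Nattermann, T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **91**, 056603 (2003).
4. M. M. Fogler and R. S. Kelley, Phys. Rev. Lett. **95**, 166604 (2005), arXiv:cond-mat/0504047.
5. A. S. Rodin and M. M. Fogler, arXiv:0909.0320.
6. V. L. Nguyen and B. I. Shklovskii, Solid State Commun. **38**, 99 (1981); see also A. V. Nenashev et al., arXiv:0808.2430.
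7. A. Petković, T. Emig and T. Nattermann, arXiv:0903.5530.
8. A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).
9. D. Aldous and J. A. Fill, *Reversible Markov Chains and Random Walks on Graphs* (2002), Chap. 3.
10. G. Tripathy and M. Barma, Phys. Rev. E **58**, 1911 (1998).

**Table 1.** Barriers in the limit (2.3). The last four rows assume small currents and $Lf\gg K$.

| Density of states | Regime | Barrier $\mathcal U$ |
|---|---|---|
| constant | any current, large enough $L$ | $K_h\ell_*$, from Eqs. (1.2), (5.1), (5.2) |
| constant | $\nu\sqrt{J_0/J}$ fixed | Eq. (5.4) |
| continuous, positive, nondecreasing | $\nu$ fixed | $K_h\sqrt{2/(g(\mu)f)}$ |
| continuous, positive | $\nu$ fixed | $K_hb_*/\sqrt f$, Eq. (6.2) |
| gap $\Delta$ above $\mu$ | $\nu$ fixed | at least $(1-o(1))K_h\Delta/f$ |
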